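# Singular Riemannian Manifolds by Rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of H. Amann's main theorems on singularity functions for manifolds with singular ends. Uniform regularity is first shown to be a condition on a single chart at each point, with no requirement on overlaps. Singularity functions can then be glued without gluing atlases. Cusps, funnels, and wedges are handled by one explicit dilation, and the removal of compact submanifolds by a second one.

## 1 Introduction

The Sobolev space theory of parabolic boundary value problems extends from compact manifolds to the *uniformly regular* Riemannian manifolds of H. Amann [1], [3]. These carry an atlas with uniformly bounded overlap and coordinate changes, in whose charts the metric is uniformly controlled. Degenerate equations on $(M,g)$ become accessible once one has a *singularity function*, that is, a positive $\rho$ for which $(M,g/\rho^2)$ is uniformly regular. We call $\rho$ *strong* if it also obeys the derivative bounds needed for weighted function spaces. Exact definitions, including their versions on subsets, are given in Section 2.

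The main results of [2], Theorems 8.1 and 1.6 there, provide such functions. Our purpose is to prove them, together with the results on model ends on which their applications rest, by a much shorter argument.

Manifolds are smooth and may have a boundary. The letter $c$ stands for positive constants which do not depend on the point or chart under consideration, and $f\sim f'$ means $f/c\le f'\le cf$.

Let $J$ be $(0,1)$ or $(1,\infty)$. Let $B$ be a compact submanifold of some $\mathbb R^d$, and $(\Gamma,g_\Gamma)$ a compact Riemannian manifold without boundary. Either may have dimension $0$. The *tails* of $W:=J\times B\times\Gamma$ are the sets $\{t\le t_0\}$ if $J=(0,1)$, and $\{t\ge t_0\}$ if $J=(1,\infty)$, where $t_0\in J$. An *end* of $M$ is an open subset $V$, identified with such a $W$ by a diffeomorphism, in which the complement of each tail is relatively compact in $M$. We consider the assumption

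$$
\begin{aligned}
&\{V_0,V_1,\dots,V_n\}\text{ is an open covering of }M,\\
&V_1,\dots,V_n\text{ are pairwise disjoint ends},\\
&V_0\cap V_i\text{ is relatively compact for }1\le i\le n.
\end{aligned}\tag{1.1}
$$

The first result is [2, Theorem 8.1]. We need no assumption on the form of $g$ on the ends.

**Theorem 1.1.** *Assume (1.1). Let $\rho_0$ be a singularity function for $(M,g)$ on $V_0$. For $1\le i\le n$, let $\rho_i$ be one for $(V_i,g)$ on a tail, with $\rho_i\sim1$ on $V_0\cap V_i$. Then $(M,g)$ has a singularity function $\rho$ with $\rho\sim\rho_j$ on $V_j$ for $0\le j\le n$. It is strong if all $\rho_j$ are.*

The functions $\rho_i$ are supplied by the next theorem. Given $R\in C^\infty(J,(0,\infty))$, the embedding $(t,y)\mapsto(t,R(t)y)$ induces on $W$ the metric

$$
g_W:=dt^2+|d(R(t)y)|^2+g_\Gamma .
$$

**Theorem 1.2.** *Suppose that $r=R$ or $r=1$, and that*

$$
r\le c\min\{1,t,R\},\qquad r^{k-1}|\partial^kR|\le c(k),\quad k\ge1. \tag{1.2}
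$$

*Then $r$ is a strong singularity function for $(W,g_W)$ on every tail.*

Condition (1.2) holds for all cusp and funnel characteristics of [2]; see Examples 5.1. In particular we recover [2, Theorem 1.2] on tame ends.

**Corollary 1.3.** *Assume (1.1) with $V_0$ relatively compact. Suppose that on each end $J=(1,\infty)$ and $g=g_W$, where $R=t^\alpha$ for some $\alpha\in[0,1]$. Then $(M,g)$ is uniformly regular.*

We turn to manifolds with smooth cuspidal singularities. Let $(\mathcal M,g)$ be a Riemannian manifold with the following data.

- $\mathbf V$ is a finite set of pairwise disjoint open subsets. Each $V\in\mathbf V$ is isometric to some $((1,\infty)\times B,\,g_W)$ with $R=t^{\alpha_V}$ and $\alpha_V<0$. We fix $q_V\in\bar V\setminus V$ and put $\delta_V:=1+\operatorname{dist}(\cdot,q_V)\colon V\to[1,\infty)$.
- $V_0$ is an open set on which $(\mathcal M,g)$ is uniformly regular, and $\{V_0\}\cup\mathbf V$ covers $\mathcal M$.
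- $\boldsymbol\Gamma$ is a finite set of pairwise disjoint compact submanifolds, without boundary and of positive codimension, which meet no $V\in\mathbf V$. Each lies either in the interior or in the boundary of $\mathcal M$. For $\Gamma\in\boldsymbol\Gamma$ we fix $\beta_\Gamma\ge1$ and put $\delta_\Gamma:=\operatorname{dist}(\cdot,\Gamma)$.

Set $M:=\mathcal M\setminus\bigcup\boldsymbol\Gamma$. Let $\mathcal U_\Gamma$ be pairwise disjoint compact neighborhoods of the $\Gamma\in\boldsymbol\Gamma$, with union $\mathcal U$. The first assertion below is [2, Theorem 1.6].

**Theorem 1.4.** *Let $\rho\in C^\infty(M,(0,1])$ satisfy*

$$
\rho\sim1\ \text{on }V_0\setminus\mathcal U,\qquad
\rho\sim\delta_V^{\alpha_V}\ \text{on }V\setminus\mathcal U,\qquad
\rho\sim\delta_\Gamma^{\beta_\Gamma}\ \text{on }\mathcal U_\Gamma\setminus\Gamma
$$

*for $V\in\mathbf V$ and $\Gamma\in\boldsymbol\Gamma$. Then $(M,g)$ is singular of type $\rho$: it has a strong singularity function $\tilde\rho\sim\rho$. The function $\rho$ itself is a strong singularity function iff*

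$$
|\nabla^k\rho|_g\le c(k)\rho^{1-k},\qquad k\ge1. \tag{1.3}
$$

**Remarks 1.5.** The statements spell out some conventions which are tacit in [2].

(a) The proof of [2, Theorem 8.1] uses that $\rho_i\sim1$ on $V_0\cap V_i$. It also uses that $V_0$ and suitable tails cover $M$, so that the $V_i$ are ends in our sense. The first condition is forced by the conclusion. Without the second the assertion fails: take $M=V_1=(1,\infty)\times\mathbb S^1$, $V_0=(2,3)\times\mathbb S^1$, and $\rho_0=\rho_1=1$. This cylinder is incomplete, whereas uniformly regular manifolds are complete by (4.1).

(b) Since $\Gamma\subset V_0$, the condition $\rho\sim1$ on $V_0$ in [2, Theorem 1.6] can only be meant away from the $\Gamma\in\boldsymbol\Gamma$.

(c) The type of $\rho$ must be understood up to equivalence, and an equivalent function is what the proof in [2] produces. Indeed, on $\mathbb R^2\setminus\{0\}$ put $s=-\log|x|$, $u=1+\sin(s^2)$, and $\rho=|x|e^{-u}$ near $0$. Then $\rho\sim|x|$, but $g/\rho^2=e^{2u}(ds^2+d\theta^2)$ has the unbounded curvature $-e^{-2u}u''$.

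In [2] an atlas is carried through every construction. This requires subdivisions of charts and a product theorem (Section 3 there), reparametrizations of $J$ (Section 5), a separate class of data for embedded manifolds (Section 7), and tubular neighborhoods and collars (Section 8). Y. Shao [10] takes these results as the basis for further examples.

Another approach goes through bounded geometry. Its equivalence with uniform regularity was completed for $\partial M=\emptyset$ by M. Disconzi, Y. Shao, and G. Simonett [6]. For manifolds with boundary see B. Ammann, N. Große, and V. Nistor [4], who also discuss cuspidal domains, and [11, Section 14.4]. Besides the equivalence theorem, this route calls for bounds on the curvature, the injectivity radius, and the geometry of the boundary. We use none of these tools, and we construct an atlas only once.

Our ingredients have well-known antecedents. Measuring a metric in one chart per point is customary in convergence theory (P. Petersen [9]). The use of the Christoffel identity to estimate isometries is classical; see E. Calabi and P. Hartman [5]. Coverings obtained from separated sets, and dilation by a slowly varying length, go back to H. Whitney; see L. Hörmander [8, Section 1.4] and, for uniform atlases, J. Eldering [7, Lemma 10]. The gluing formula for $\rho$ is that of [2, Lemma 3.3], and the length scales in our Section 5 are implicit in the subdivisions of [2]. Products of distances serve as weights in [4]. What we add is the reduction of the above theorems to the pointwise criterion, Theorem 4.1, and the direct computations which this makes possible.

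Sections 2 and 3 contain the definitions and two elementary lemmas. The criterion is proved in Section 4 and applied to the models in Section 5. The remaining proofs are in Section 6.

## 2 Notation and Definitions

Let $m=\dim M$, $Q:=(-1,1)$, and $\mathbb H^m:=\{x\in\mathbb R^m;\ x^1\ge0\}$. Metrics on subsets of $\mathbb R^m$ are identified with their coefficient matrices.

A family $(f_\iota)$ of smooth maps, each defined on an open subset of $\mathbb R^m$ or of a half-space, is *bounded* if $\sup_\iota\|\partial^kf_\iota\|_\infty<\infty$ for every $k\ge0$. A bounded family of functions or metrics is *controlled* if, in addition, $f_\iota\ge1/c$ (as matrices in the second case). Products and real powers of controlled families of functions are controlled. Multiplication by such a family preserves controlled families of metrics.

We recall the notions of [2, Section 2] in this language. A chart $\kappa$ with domain $U_\kappa$ is *normalized* if its image $Q_\kappa$ is $Q^m$ or, when $U_\kappa$ meets $\partial M$, is $Q^m\cap\mathbb H^m$. For an atlas $\mathfrak K$ and $S\subset M$, let $\mathfrak K_S$ consist of the charts whose domains meet $S$. The Riemannian manifold $(M,h)$ is *uniformly regular on $S$* if it has an atlas $\mathfrak K$ such that:

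- (U1) the charts in $\mathfrak K_S$ are normalized and, for some $\theta<1$, the sets $\kappa^{-1}(\theta Q_\kappa)$, $\kappa\in\mathfrak K_S$, cover $S$;
- (U2) each point lies in at most $c$ of the sets $U_\kappa$, $\kappa\in\mathfrak K_S$;
- (U3) the coordinate changes of $\mathfrak K_S$ form a bounded family;
- (U4) the family $(\kappa_*h)_{\kappa\in\mathfrak K_S}$ is controlled.

A function $\rho\in C^\infty(M,(0,\infty))$ is a *singularity function for $(M,g)$ on $S$* if this holds with $h=g/\rho^2$. It is *strong* if $\mathfrak K$ can be chosen so that also

- (U5) the family $(\kappa_*\rho/\rho_\kappa)_{\kappa\in\mathfrak K_S}$ is controlled, where $\rho_\kappa:=\rho(\kappa^{-1}(0))$.

Conditions (U1)–(U5) say precisely that $(\rho,\mathfrak K)$ is a singularity datum in the sense of [2]. The words "on $S$" are dropped if $S=M$.

## 3 Preliminaries

A *patch of radius $\varepsilon$ at* $p\in M$ is a diffeomorphism $\psi_p$ from a truncated cube

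$$
\Omega_p=\{x\in\varepsilon Q^m;\ x^1\ge-a_p\},\qquad 0\le a_p\le\infty,
$$

onto an open subset of $M$, with $\psi_p(0)=p$. A *system on $S$* is a family $(\psi_p)_{p\in S}$ of patches with a common radius. No relation between different patches is assumed.

A system is a *$\rho$-system* if $\bigl(\psi_p^*(g/\rho^2)\bigr)$ is controlled. It is a *strong $\rho$-system* if $\bigl(\psi_p^*\rho/\rho(p)\bigr)$ is controlled as well. Equivalently, a strong $\rho$-system is one for which

$$
\bigl(\rho(p)^{-2}\psi_p^*g\bigr)\quad\text{and}\quad\bigl(\psi_p^*\rho/\rho(p)\bigr)\quad\text{are controlled.} \tag{3.1}
$$

These properties persist if the radius is decreased. Hence finitely many (strong) $\rho$-systems yield one on the union of their index sets.

Systems can also be dilated. If $0<\lambda_p\le c$, then the maps $\psi_p(\lambda_p\,\cdot)$, restricted to radius $\varepsilon/c$, form a system. The same substitution preserves bounded and controlled families.

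**Lemma 3.1.** *On a compact set $S\subset M$ there is a system which is a strong $\rho$-system for every $\rho\in C^\infty(M,(0,\infty))$, and for which $(\psi_p^*f)$ is bounded for every $f\in C^\infty(M)$.*

*Proof.* Cover $S$ by finitely many sets $\kappa^{-1}(\frac14Q_\kappa)$ with $\kappa$ normalized. For $p\in S$ choose one which contains $p$, and put $\psi_p(x):=\kappa^{-1}(\kappa(p)+x)$, with radius $\frac14$. All estimates then take place on the closures of the finitely many sets $\frac12Q_\kappa$, which are compact in $Q_\kappa$. ∎

**Lemma 3.2.** *Let $h$ and $\tilde h$ range over a controlled family of metrics. Every diffeomorphism $f$ between open subsets of their domains with $f^*\tilde h=h$ satisfies $|\partial^kf|\le c(k)$ for $k\ge1$.*

*Proof.* The case $k=1$ holds because both metrics are uniformly equivalent to the Euclidean one. Their Christoffel symbols $A$ and $\tilde A$ form bounded families, and

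$$
\partial_i\partial_jf^l=A_{ij}^\mu\,\partial_\mu f^l-(\tilde A_{\mu\nu}^l\circ f)\,\partial_if^\mu\,\partial_jf^\nu .
$$

Differentiating this identity gives the claim by induction on $k$. ∎

## 4 Uniform Regularity

**Theorem 4.1.** *A function $\rho\in C^\infty(M,(0,\infty))$ is a (strong) singularity function for $(M,g)$ on $S$ iff there is a (strong) $\rho$-system on $S$.*

*Proof.* (1) Suppose $\mathfrak K$ is as in Section 2. For $p\in S$ choose $\kappa\in\mathfrak K_S$ with $\kappa(p)\in\theta Q_\kappa$. The patches $\psi_p(x):=\kappa^{-1}(\kappa(p)+x)$ of radius $1-\theta$ form a $\rho$-system by (U4). It is strong if (U5) holds.

(2) Conversely, let $(\psi_p)$ be a $\rho$-system of radius $\varepsilon$. Write $d$ for the distance of $h:=g/\rho^2$, which is infinite between different components, and $D(p,s)$ for its open balls. Choose $L\ge1$ with

$$
|\xi|_\infty/L\le|\xi|_{\psi_p^*h}\le L|\xi|_\infty,\qquad \xi\in\mathbb R^m,\quad p\in S.
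$$

Then, for $0<s<\varepsilon$,

$$
d\bigl(\psi_p(x),\psi_p(x')\bigr)\le L|x-x'|_\infty,\qquad D(p,s/L)\subset\psi_p(\Omega_p\cap sQ^m). \tag{4.1}
$$

The inequality holds since $\Omega_p$ is convex. The inclusion holds since a path from $p$ can leave the set on the right only through $\psi_p(\{|x|_\infty=s\})$. Note that these balls are relatively compact.

(3) Fix $s:=\varepsilon/(5L^2)$ and $\eta:=s/(2L)$. Define normalized charts $\kappa_p$, with domains $U_p$, by

$$
\kappa_p^{-1}(x):=\begin{cases}
\psi_p(sx),& x\in Q^m, &\text{if }a_p\ge s,\\
\psi_p(2sx-a_pe_1),& x\in Q^m\cap\mathbb H^m,&\text{if }a_p<s.
\end{cases}
$$

In both cases (4.1) gives

$$
D(p,\eta)\subset\kappa_p^{-1}\bigl(\tfrac34Q_{\kappa_p}\bigr),\qquad D(p,2\eta)\subset U_p\subset D(p,2sL).
$$

Let $P$ be a maximal subset of $S$ with mutual distances at least $\eta$. The balls $D(p,\eta)$, $p\in P$, cover $S$, so the corresponding $U_p$ cover $\bar S$. Adding any atlas for $M\setminus\bar S$, we obtain an atlas $\mathfrak K$ with $\mathfrak K_S=\{\kappa_p;\ p\in P\}$.

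This atlas satisfies (U1) and (U4), and also (U5) if the system is strong. Lemma 3.2 gives (U3).

Finally, fix $p\in P$. If $p'\in P$ and $U_{p'}$ meets $U_p$, then $d(p,p')<4sL=4\varepsilon/(5L)$. By (4.1), these $p'$ lie in the image of $\psi_p$, and their preimages are $\eta/L$-separated points of $\varepsilon Q^m$. Their number is therefore bounded independently of $p$. This proves (U2). ∎

## 5 Model Wedges

**Proof of Theorem 1.2.** (1) Let $p=(t,y_0,z_0)$ range over a tail. Let $y$ and $z$ be the patches at $y_0\in B$ and $z_0\in\Gamma$ provided by Lemma 3.1. Viewed as maps into $\mathbb R^d$, the $y$ form a bounded family, and $|(\partial y)\xi|\ge|\xi|/c$. Put $\lambda:=r(t)/R(t)$ and

$$
\psi_p(u,s,v):=\bigl(t+r(t)s,\ y(\lambda u),\ z(r(t)v)\bigr). \tag{5.1}
$$

The variable $u$ comes first because only $B$ can have a boundary. Variables belonging to a factor of dimension $0$ are absent.

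Since $r\le c\min\{1,t\}$ and $t$ stays away from $1$, we have $t+r(t)s\in J$ for $|s|$ below a fixed bound. Moreover, $\lambda\le c$ and $r(t)\le c$. So (5.1) defines a system of some small radius.

(2) Set

$$
b(s):=\dot R\bigl(t+r(t)s\bigr),\qquad w(s):=R\bigl(t+r(t)s\bigr)/R(t).
$$

Then $|b|\le c$, $w(0)=1$, and $\dot w=\lambda b$. After decreasing the radius, $\frac12\le w\le2$.

The quotient $\psi_p^*r/r(t)$ equals $w$ or $1$. Hence $r(t)\le2r(t+r(t)s)$, and (1.2) yields

$$
|\partial^kb(s)|=r(t)^k\,\bigl|(\partial^{k+1}R)(t+r(t)s)\bigr|\le c(k).
$$

Thus the $b$ form a bounded family and the $w$ a controlled one. In particular, $(\psi_p^*r/r(t))$ is controlled.

(3) By the definition of $g_W$ and the choice of $\lambda$,

$$
r(t)^{-2}\psi_p^*g_W
=ds^2+\bigl|b(s)\,y(\lambda u)\,ds+w(s)\,(\partial y)(\lambda u)\,du\bigr|^2+(z^*g_\Gamma)(r(t)v). \tag{5.2}
$$

This family is bounded. If a vector with $(u,s,v)$-components $(\xi,\sigma,\zeta)$ has length $1$ for (5.2), then

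$$
|\sigma|\le1,\qquad|\zeta|\le c,\qquad|\xi|\le c\,|w\,(\partial y)\xi|\le c\,(1+|b\,y\,\sigma|)\le c.
$$

So the family is controlled. Now (3.1) and Theorem 4.1 apply. ∎

**Examples 5.1.** (a) The power $R=t^\alpha$ satisfies (1.2) with $r=R$ if $J=(0,1)$ and $\alpha\ge1$, and also if $J=(1,\infty)$ and $\alpha<0$. Indeed, $R^{k-1}|\partial^kR|\le c(k)t^{k(\alpha-1)}$. It satisfies (1.2) with $r=1$ if $J=(1,\infty)$ and $0\le\alpha\le1$.

(b) The characteristics of [2, Section 5] are smooth and positive up to $t=1$, and have bounded derivatives of each order $k\ge1$.

- A funnel characteristic is defined on $[1,\infty)$ and has $\inf R>0$. So (1.2) holds with $r=1$.
- A cusp characteristic is bounded and satisfies $\int_Jdt/R=\infty$. If $J=(0,1)$, this forces $R(0+)=0$, whence $R\le ct$. So (1.2) holds with $r=R$.

Thus Theorem 1.2 contains [2, Proposition 8.2(i)].

(c) Theorem 1.2 also holds for the product metrics $a\,dt^2+g_B+g_\Gamma$, where $a>0$ is constant. It suffices to replace $\lambda$ by $r(t)$ in (5.1), since the right side of (5.2) then becomes

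$$
a\,ds^2+(y^*g_B)(r(t)u)+(z^*g_\Gamma)(r(t)v).
$$

The substitution $\tau=t^\beta$ reduces $t^{2(\beta-1)}dt^2+g_B+g_\Gamma$, $0<t<1$, to this case. Take $r=R=\tau^{\alpha/\beta}$ if $0<\beta\le\alpha$, and $r=R=1$ if $\beta<0$. This gives [2, Proposition 8.2(ii)].

## 6 Singular Ends

From now on Theorem 4.1 is used without mention.

**Proof of Theorem 1.1.** (1) Let $(\chi_j)$ be a smooth partition of unity subordinate to $(V_j)$, and put

$$
\rho:=\sum_j\chi_j\rho_j. \tag{6.1}
$$

Since $\rho_0$ is continuous and positive on $M$, we have $\rho_0\sim1\sim\rho_i$ on $V_0\cap V_i$. Hence $\rho\sim\rho_j$ on $V_j$.

Let $K$ be the closure of $\bigcup_{i\ge1}(V_0\cap V_i)$, which is compact. The open sets $V_j\setminus K$ are pairwise disjoint and cover $M\setminus K$, and $\rho=\rho_j$ on $V_j\setminus K$.

(2) Let $S_0:=V_0$, and let $S_i$ be the given tail of $V_i$. Choose a compact neighborhood $K'$ of $K$ which contains $M\setminus\bigcup_jS_j$. With respect to $g/\rho^2$, the sets $K$ and $M\setminus K'$ have a distance $\eta>0$.

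Take a $\rho_j$-system on $S_j\setminus K'$. Decrease its radius until all paths $\tau\mapsto\psi_p(\tau x)$, $0\le\tau\le1$, have $g/\rho_j^2$-length less than $\eta$. Up to its first contact with $K$, such a path stays in $V_j\setminus K$, where the two metrics agree. So it is too short to reach $K$.

Consequently $\psi_p^*\rho=\psi_p^*\rho_j$, and we have a $\rho$-system on $S_j\setminus K'$. It is strong if the original system is. Lemma 3.1 provides a strong $\rho$-system on $K'$. These finitely many sets cover $M$. ∎

**Proof of Corollary 1.3.** By Lemma 3.1, Theorem 1.2, and Example 5.1(a), we can take $\rho_j=1$ for all $j$. Then (6.1) gives $\rho=1$. ∎

For the rest of the paper we adopt the setting of Theorem 1.4. The submanifolds are removed by one more dilation.

**Proposition 6.1.** *If $\sigma$ is a strong singularity function for $(\mathcal M,g)$, then $(M,g)$ has a strong singularity function*

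$$
\tilde\rho\sim\sigma\prod_{\Gamma\in\boldsymbol\Gamma}\min\{1,\delta_\Gamma\}^{\beta_\Gamma}.
$$

*Proof.* (1) Let $\Gamma\in\boldsymbol\Gamma$ have codimension $\ell$. Cover it by finitely many relatively compact chart domains $O_1,\dots,O_N$, with coordinates $x_i$ in which $\Gamma$ is given by $x_i':=(x_i^1,\dots,x_i^\ell)=0$. If $\Gamma\subset\partial\mathcal M$, such charts arise from boundary charts by straightening $\Gamma$ in the variables $x^2,\dots,x^m$.

Take a partition of unity $\chi_0,\dots,\chi_N$ subordinate to $\mathcal M\setminus\Gamma,O_1,\dots,O_N$, and set

$$
f=f_\Gamma:=\chi_0+\sum_{i\ge1}\chi_i\,|x_i'|^2 .
$$

This function is smooth on $\mathcal M$ and equals $1$ outside a compact set. Riemannian and coordinate distances are locally equivalent, so $|x_i'|\sim\min\{1,\delta_\Gamma\}$ on the compact set $\operatorname{supp}\chi_i$. As $\chi_0$ vanishes near $\Gamma$, it follows that

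$$
f\sim\min\{1,\delta_\Gamma\}^2,\qquad|df|_{g/\sigma^2}\le c\sqrt f. \tag{6.2}
$$

(2) Let $(\psi_p)$ be a strong $\sigma$-system on $\mathcal M$. Then $(\psi_p^*f)$ is bounded. To see this, let $(\varphi_q)$ be the system of Lemma 3.1 on $\operatorname{supp}(1-f)$. If $q=\psi_p(x)$ lies in this set, then near $x$

$$
\psi_p^*f=(\varphi_q^*f)\circ(\varphi_q^{-1}\circ\psi_p),
$$

and Lemma 3.2 applies. Otherwise $\psi_p^*f=1$ near $x$.

(3) Put $\omega:=\prod_\Gamma f_\Gamma^{\beta_\Gamma/2}$ and $\tilde\rho:=\sigma\omega$. By (6.2), $\tilde\rho$ has the asserted size. Since the $f_\Gamma$ are bounded and $\beta_\Gamma\ge1$, we have $\omega\le c$ and $\omega\le c\sqrt{f_\Gamma}$ for each $\Gamma$.

For $p\in M$ consider the dilated patches

$$
\tilde\psi_p(x):=\psi_p(\omega(p)x).
$$

Fix $f=f_\Gamma$ and let $u_p:=\tilde\psi_p^*f/f(p)$. By (6.2) and step (2),

$$
u_p(0)=1,\qquad|\partial u_p(0)|\le c\,\frac{\omega(p)}{\sqrt{f(p)}}\le c,\qquad
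\|\partial^ku_p\|_\infty\le c(k)\,\frac{\omega(p)^k}{f(p)}\le c(k),\quad k\ge2.
$$

Hence $(u_p)$ is bounded. After decreasing the radius, $u_p\ge\frac12$ for all $p$ and $\Gamma$. Thus the $\tilde\psi_p$ take their values in $M$, and $\bigl(\tilde\psi_p^*\omega/\omega(p)\bigr)$ is controlled.

The families

$$
\frac{\tilde\psi_p^*\sigma}{\sigma(p)}=\frac{\psi_p^*\sigma}{\sigma(p)}\bigl(\omega(p)\,\cdot\bigr),\qquad
\frac{\tilde\psi_p^*g}{\tilde\rho(p)^2}=\frac{\psi_p^*g}{\sigma(p)^2}\bigl(\omega(p)\,\cdot\bigr)
$$

are controlled as well. By (3.1), $(\tilde\psi_p)$ is a strong $\tilde\rho$-system on $M$. ∎

It remains to check that the infinite cusps fit into assumption (1.1).

**Lemma 6.2.** *Each $V\in\mathbf V$ is an end of $\mathcal M$, and $\delta_V\sim t$ on $V$.*

*Proof.* (1) On $V$ we have $|dt|_g\le1$ and $|\partial_t|_g\le c$. Moving in the $t$-direction to the compact set $\{t=2\}$ shows $\delta_V\le ct$. Since the sets $[2,T]\times B$ are compact, a path of finite length from $\{t\ge2\}$ to $q_V$ must reach $\{t=2\}$ before it leaves $V$. Hence $\delta_V\ge\max\{1,t-1\}\ge t/2$.

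(2) The inclusion $(1,2]\times B\to\mathcal M$ is uniformly continuous. Let $E$ be the set of $y\in B$ such that it has a limit at $(1,y)$. These limits lie in no member of $\mathbf V$, hence in $V_0$. By (4.1), balls of a fixed radius about them are relatively compact. So $E$ contains a neighborhood of fixed size of each of its points, and is therefore a union of components of $B$.

Let $B'$ be any component. As $\delta_V$ is finite, $(1,\infty)\times B'$ is not closed in $\mathcal M$. Take a sequence in it which converges to a point outside. Along this sequence $t$ is bounded by (1), so a subsequence tends to some $(1,y)$ with $y\in B'$. By uniform continuity, $y\in E$.

Thus $E=B$, and the inclusion extends continuously to the compact set $[1,2]\times B$. This proves that $V$ is an end. ∎

**Proof of Theorem 1.4.** (1) On $(V_0\cap V)\setminus\mathcal U$ we have $1\sim\rho\sim t^{\alpha_V}$, so $t$ is bounded there. By Lemma 6.2, $V_0\cap V$ is relatively compact in $\mathcal M$, and $t\sim\delta_V\sim1$ on it.

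By Theorem 1.2 and Example 5.1(a), we may apply Theorem 1.1 to $\mathcal M$, with $\rho_0=1$ and the functions $t^{\alpha_V}$. It yields a strong singularity function $\sigma$ for $(\mathcal M,g)$ with $\sigma\sim1$ on $V_0$ and $\sigma\sim\delta_V^{\alpha_V}$ on $V$. The function $\tilde\rho$ of Proposition 6.1 is equivalent to $\sigma$ outside $\mathcal U$, and to $\delta_\Gamma^{\beta_\Gamma}$ on $\mathcal U_\Gamma\setminus\Gamma$. Hence $\tilde\rho\sim\rho$.

(2) Let $(\psi_p)$ be a strong $\rho'$-system on $M$, where $\rho'\sim\rho$. Then the metrics $g_p:=\rho(p)^{-2}\psi_p^*g$ form a controlled family, and $v_p:=\psi_p^*\rho/\rho(p)\sim1$. A constant factor does not change the Levi-Civita connection, so

$$
|\nabla^kv_p|_{g_p}=\rho(p)^{k-1}\,\psi_p^*|\nabla^k\rho|_g\sim\psi_p^*\bigl(\rho^{k-1}|\nabla^k\rho|_g\bigr).
$$

The difference $\nabla^kv_p-\partial^kv_p$ is a linear combination of lower order derivatives of $v_p$ with uniformly bounded coefficients. By induction on $k$, condition (1.3) holds iff $(v_p)$ is bounded, that is, iff $(\psi_p)$ is a strong $\rho$-system.

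Taking $\rho'=\tilde\rho$ shows that (1.3) is sufficient. If $\rho$ is a strong singularity function, taking $\rho'=\rho$ shows that it is necessary. ∎

We note in closing that the proof of Proposition 6.1 does not use the disjointness of the members of $\boldsymbol\Gamma$. The proposition therefore holds for submanifolds which intersect in any manner.
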